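\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cf}{cf}

\begin{document}

\title[Slices and the distance to octahedral norms]{Convex combinations of slices and the distance to octahedral norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the duality between octahedral norms and convex combinations of $w^*$-slices to all diameters, with no loss in the constants. All such combinations in $B_{X^*}$ have diameter at least $2c$ exactly when $X$ satisfies the octahedrality inequality with $\|x\|+c|\lambda|$ in place of $\|x\|+|\lambda|$. We then determine how stable the duality is. A separable space containing $\ell_1$ for which these diameters are at least $d$ lies within Banach--Mazur distance $2-d/2$ of the class of octahedral spaces, and this is optimal for every $d\in[0,2]$. Without separability there is no stability: for every $\eps>0$ we construct, in ZFC, a space for which both the diameters and the distance exceed $2-\eps$.
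\end{abstract}

\maketitle

\section{Introduction}

Let $0<c\le1$. We say that a Banach space $X$ has property $(O_c)$ if, given a finite-dimensional subspace $E$ of $X$ and $\eps\in(0,1)$, one can find $y\in S_X$ with
$$\|x+\lambda y\|\ge(1-\eps)(\|x\|+c|\lambda|)\qquad(x\in E,\ \lambda\in\R).$$
For $c=1$ this is the definition of an octahedral norm.

Octahedral norms go back to G. Godefroy and B. Maurey, and a Banach space admits an equivalent one exactly when it contains $\ell_1$ \cite[Theorem II.4]{G}. Write $d(X)$ for the infimum of the diameters of the convex combinations of $w^*$-slices of $B_{X^*}$. R. Deville \cite{D} showed that octahedrality implies $d(X)=2$, and J. Becerra Guerrero, G. L\'opez-P\'erez and A. Rueda Zoca proved that the two conditions are equivalent \cite[Theorem 2.1]{BLR} (see also \cite[Remark II.5]{G} and \cite{HLP}). Their argument requires the value $2$, because the error it allows in the diameter is divided by the size of a net of $S_E$. Below that value one has Deville's theorem \cite[Theorem 1]{D} that $d(X)\ge\delta$ if, and only if, the norm is $\delta$-average rough, that is,
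$$\limsup_{\|y\|\to0}\frac1n\sum_{k=1}^n\frac{\|x_k+y\|+\|x_k-y\|-2}{\|y\|}\ge\delta\qquad(x_1,\dots,x_n\in S_X).$$
This condition, studied further in \cite{HLN}, controls only an average over the points and over the two signs.

The purpose of this paper is to obtain the sharp quantitative forms of the theorem of \cite{BLR}. In Theorem \ref{duality} we prove that, for every Banach space and every $c\in(0,1]$,
$$d(X)\ge2c\quad\Longleftrightarrow\quad X\text{ has }(O_c).$$
For separable $X$ a single vector of $X^{**}$ witnesses this property, which extends the case $c=1$ due to Godefroy and N. Kalton \cite[Lemma 9.1]{GK}.

Next we ask whether a norm with $d(X)$ close to $2$ has to be close to an octahedral norm. Let $\Delta(X)$ be the infimum of the numbers $D$ for which there is an octahedral norm $p$ on $X$ with $\|\cdot\|\le p\le D\|\cdot\|$. This is the Banach--Mazur distance from $X$ to the class of octahedral spaces. If $X$ contains $\ell_1$, the estimates in the proof of \cite[Theorem 4.3]{KShW} and James's distortion theorem \cite{J} give $\Delta(X)\le6$, a bound which does not take $d(X)$ into account. In Theorem \ref{separable} we show that
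$$\Delta(X)\le2-\frac{d(X)}2$$
for separable spaces containing $\ell_1$, and that equality occurs for each value of $d(X)$.

Finally, Theorem \ref{nonseparable} shows that the answer is negative in general: $d(X)$ and $\Delta(X)$ can both be arbitrarily close to $2$. Corollary \ref{final} collects the optimal bounds.

Let us fix the notation. Banach spaces are real and nonzero, with closed unit ball $B_X$ and unit sphere $S_X$. The $w^*$-slices of $B_{X^*}$ are the sets $S(x,\alpha)=\{f\in B_{X^*}:f(x)>1-\alpha\}$ with $x\in S_X$ and $0<\alpha<1$. Sums $\sum t_ny_n$ are always finite. We write $\omega_j$ for the $j$-th uncountable cardinal, regarded as a set of ordinals, $\cf\beta$ for the cofinality of $\beta$, and $[N]=\{1,\dots,N\}$.

\section{Main results}

We start with the duality. To verify $(O_c)$ it is enough to find, for every finite subset $F$ of some dense subset of $X$ and every $\delta\in(0,c)$, a vector $y\in B_X$ with
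\begin{equation}\label{finite}
\|x+\lambda y\|\ge\|x\|+(c-\delta)|\lambda|-\delta\qquad(x\in F,\ \lambda\in\R).
\end{equation}
Indeed, one takes $F$ with $S_E\subset F+\delta B_X$ and uses homogeneity. Normalizing $y$ only improves the inequality.

\begin{theorem}\label{duality}
For a Banach space $X$ and $0<c\le1$, the following assertions are equivalent:
\begin{enumerate}
\item[i)] $X$ has $(O_c)$.
\item[ii)] $d(X)\ge2c$.
\item[iii)] $X$ has $(O_c)$, and $y$ can be chosen in any prescribed closed subspace $Y$ such that $X/Y$ does not contain $\ell_1$.
\end{enumerate}
If $X$ is separable, they are also equivalent to:
\begin{enumerate}
\item[iv)] There is $x^{**}\in S_{X^{**}}$ with $\|x+\lambda x^{**}\|\ge\|x\|+c|\lambda|$ for all $x\in X$ and $\lambda\in\R$.
\end{enumerate}
\end{theorem}

\begin{proof}
i)$\Rightarrow$ii) Consider a convex combination $\sum_{k=1}^n\mu_kS(x_k,\alpha_k)$. Let $\lambda=\frac12\min_k\alpha_k$ and $0<\eps<\lambda$, and take $y$ from $(O_c)$ for the span of the $x_k$. Choose $f_k^\pm\in S_{X^*}$ with $f_k^\pm(x_k\pm\lambda y)\ge(1-\eps)(1+c\lambda)$. Then $f_k^\pm(x_k)\ge1-\eps-\lambda>1-\alpha_k$ and $\pm f_k^\pm(y)\ge(1-\eps)c-\eps/\lambda$. So the diameter of the combination is at least
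$$\sum_k\mu_k(f_k^+-f_k^-)(y)\ge2(1-\eps)c-2\eps/\lambda,$$
and we let $\eps\to0$.

ii)$\Rightarrow$i) Give $B_{X^*}$ the weak-star topology. By Bourgain's lemma, each nonempty open subset of $B_{X^*}$ contains a convex combination of $w^*$-slices (\cite[Lemma II.1]{GGMS}, see also \cite[Lemma 2.3]{LR}). Hence every convex combination of nonempty open sets has diameter at least $2c$. Given $\delta\in(0,c/2)$, it therefore contains a functional of norm greater than $c-\delta$. This means that, for every probability vector $\mu\in\R^n$, the open set
$$U_\mu=\Big\{(f_1,\dots,f_n)\in(B_{X^*})^n:\Big\|\sum_k\mu_kf_k\Big\|>c-\delta\Big\}$$
is dense in $(B_{X^*})^n$.

Let $E\ne\{0\}$ be finite-dimensional and let $x_1,\dots,x_n$ be a $\delta$-net of $S_E$. Intersect the sets $U_\mu$ over a finite $\delta$-net, for the $\ell_1$-norm, of the probability vectors. The intersection is dense, so it contains a point $(f_k)$ of $\prod_kS(x_k,\delta)$. Every convex combination of these $f_k$ has norm greater than $c-2\delta$. Separating their convex hull from the $w^*$-compact ball $(c-2\delta)B_{X^*}$, we get $y\in S_X$ with $f_k(y)>c-2\delta$ for all $k$. For $x\in E$ there is $k$ with $f_k(x)\ge(1-2\delta)\|x\|$, whence
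$$\|x+\lambda y\|\ge(1-2\delta)\|x\|+(c-2\delta)\lambda\qquad(\lambda\ge0).$$
Replacing $x$ by $-x$ takes care of $\lambda<0$, and $\delta$ is arbitrary.

i)$\Rightarrow$iii) Let $\theta\in(0,1)$ and $E_0=E$. We apply $(O_c)$ repeatedly, with errors $\eps_n$ such that $\prod_n(1-\eps_n)\ge\theta$. This gives finite-dimensional subspaces $E_0\subset E_1\subset\cdots$, vectors $y_m\in S_{E_m}$ $(m\ge1)$ and numbers $\theta_m\ge\theta$ tending to $1$ such that
\begin{equation}\label{sequence}
\Big\|x+\sum_{n>m}t_ny_n\Big\|\ge\theta_m\Big(\|x\|+c\sum_{n>m}|t_n|\Big)\qquad(m\ge0,\ x\in E_m).
\end{equation}
The image of $(y_n)$ in $X/Y$ is not equivalent to the basis of $\ell_1$. So there are vectors $\sum t_ny_n$ with $\sum|t_n|=1$ arbitrarily close to $Y$. By \eqref{sequence} for $m=0$, it suffices to move one of them into $Y$ and normalize it. The converse implication is trivial.

i)$\Rightarrow$iv) As $X$ is separable, we may arrange in \eqref{sequence} that $\bigcup E_m$ is dense. Let $x^{**}$ be a $w^*$-cluster point of $(y_n)$. Given $x\in E_m$ and $\lambda\ne0$, the separation theorem provides a norm-one functional which is at least $\theta_m(\|x\|+c|\lambda|)$ on $x+\lambda\operatorname{co}\{y_n:n>m\}$, and hence at $x+\lambda x^{**}$. Now let $m\to\infty$, use density, and normalize $x^{**}$.

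iv)$\Rightarrow$i) follows from the principle of local reflexivity.
\end{proof}

By Goldstine's theorem, a convex combination of slices of $B_X$ is $w^*$-dense in the corresponding combination of $w^*$-slices of $B_{X^{**}}$, so the two have the same diameter. Together with Deville's theorem, this yields the next statement.

\begin{corollary}
Let $X$ be a Banach space and $0<c\le1$.
\begin{enumerate}
\item[i)] The norm of $X$ is $2c$-average rough if, and only if, $X$ has $(O_c)$.
\item[ii)] All convex combinations of slices of $B_X$ have diameter at least $2c$ if, and only if, $X^*$ has $(O_c)$.
\end{enumerate}
\end{corollary}

We turn to stability. By \eqref{sequence}, the presence of $\ell_1$ assumed below is automatic when $d(X)>0$.

\begin{theorem}\label{separable}
If $X$ is a separable Banach space containing $\ell_1$, then
$$\Delta(X)\le2-\frac{d(X)}2.$$
For every $d\in[0,2]$ there is a space $X$ isomorphic to $\ell_1$ with $d(X)=d$ and $\Delta(X)=2-d/2$.
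\end{theorem}

The proof uses a variant of the minimal seminorm argument of V. Kadets, V. Shepelska and D. Werner \cite[Theorem 4.3]{KShW}.

\begin{lemma}\label{minimal}
Let $M\subset X^*$ be $w^*$-compact, let $r\ge0$, and let $A_n$ $(n>m)$ be nonempty subsets of $X$. Assume that for every choice of $a_n\in A_n\cup(-A_n)$ there is $g\in M$ with $g(a_n)=r$ for all $n>m$. Then there is a nonempty set $M_0\subset M$ such that the seminorm $\pi(z)=\sup_{g\in M_0}|g(z)|$ has the following property: for $z\in X$, $\delta>0$ and all sufficiently large $n$,
$$\pi(z+\lambda a)\ge\pi(z)+r|\lambda|-\delta\qquad(a\in A_n,\ \lambda\in\R).$$
\end{lemma}

\begin{proof}
By compactness and Zorn's lemma there is a minimal $w^*$-compact set $M_0\subset M$ satisfying the assumption. Replacing $z$ by $-z$ if necessary, the relatively open set $U=\{g\in M_0:g(z)>\pi(z)-\delta\}$ is nonempty. By minimality, for some choice $(a_n)$ the equations $g(a_n)=r$ have no common solution in $M_0\setminus U$. By compactness the same is true of the equations with $n\le n_0$, for some $n_0$. Given $n>n_0$, $a\in A_n$ and $\lambda\ne0$, replace $a_n$ by $\operatorname{sign}(\lambda)a$. The new system has a solution $g\in M_0$, which must lie in $U$. Thus $g(z+\lambda a)>\pi(z)-\delta+r|\lambda|$.
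\end{proof}

\begin{proof}[Proof of Theorem \ref{separable}]
Put $c=d(X)/2$ and fix $\theta\in(0,1)$. There are $E_m$ with dense union and $y_m\in S_{E_m}$ which satisfy \eqref{sequence} and such that $(y_n)$ is equivalent to the basis of $\ell_1$. For $c>0$ this was shown above. For $c=0$ we take as $y_n$ successive normalized blocks of an $\ell_1$-basis in $X$, with $y_n$ annihilated by a finite subset of $S_{X^*}$ that almost norms $E_{n-1}$.

By James's distortion theorem \cite{J}, $(y_n)$ has a normalized block sequence $(e_n)$ with
\begin{equation}\label{james}
\Big\|\sum t_ne_n\Big\|\ge\theta\sum|t_n|.
\end{equation}
The absolute values of the coefficients of each block add up to at least $1$. So, after passing to a subsequence of $(E_m)$, we have $e_m\in E_m$, and \eqref{sequence} holds for $(e_n)$.

Fix $m\ge1$, $x\in S_{E_m}$ and $f_0\in S_{E_m^*}$ with $f_0(x)=1$. Consider
\begin{align*}
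M&=\{f\in\theta^{-1}B_{X^*}:\ f|_{E_m}=f_0,\ |f(e_n)|=c\ (n>m)\},\\
M'&=\{h\in(1-c)\theta^{-1}B_{X^*}:\ h(e_n)=0\ (n\le m),\ |h(e_n)|=1-c\ (n>m)\}.
\end{align*}
By \eqref{sequence}, \eqref{james} and the Hahn--Banach theorem, all choices of signs on $(e_n)_{n>m}$ occur in both sets. So Lemma \ref{minimal} applies with $A_n=\{e_n\}$, and with $r=c$ and $r=1-c$ respectively. Let $p_{m,x}$ be the sum of the two resulting seminorms. Then
$$p_{m,x}(x)\ge1,\qquad p_{m,x}\le\frac{2-c}\theta\|\cdot\|,\qquad p_{m,x}(e_n)\le1\quad\text{for all }n.$$
Moreover, given $z$ and $\delta$, for all large $n$ and all $\lambda$ we have
$$p_{m,x}(z+\lambda e_n)\ge p_{m,x}(z)+|\lambda|-\delta.$$
This last property passes to $p=\sup_{m,x}p_{m,x}$. Also $p(e_n)\le1$ and, by density, $\|\cdot\|\le p\le\theta^{-1}(2-c)\|\cdot\|$. Hence $p$ is octahedral by \eqref{finite}. Letting $\theta\to1$ we obtain $\Delta(X)\le2-c$.

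For the second assertion let $c=d/2$, and let $X=\R\oplus\ell_1$ with
$$\|(a,y)\|=\max\{|a|+c\|y\|_1,\ \|y\|_1\}.$$
If $c>0$, the unit vectors of $\ell_1$ verify \eqref{finite}. So $d(X)\ge2c$ in all cases. Suppose that $p$ is octahedral and $\|\cdot\|\le p\le D\|\cdot\|$. By Theorem \ref{duality} iii), applied to $p$, for each $\eps\in(0,1)$ there is $y\in S_{\ell_1}$ with
$$D=D\|(1-c,y)\|\ge(1-\eps)\big(p(1-c,0)+p(0,y)\big)\ge(1-\eps)(2-c).$$
Therefore $2-c\le\Delta(X)\le2-d(X)/2\le2-c$.
\end{proof}

Separability cannot be removed from this theorem, even at the price of a worse modulus.

\begin{theorem}\label{nonseparable}
For every $\eps>0$ there is a Banach space $X$, of density $\omega_N$ for some finite $N$, with $d(X)>2-\eps$ and $\Delta(X)>2-\eps$.
\end{theorem}

The plan is the following. Given an octahedral norm $p$ on our space, we shall find a unit vector $x$, a vector $y$ almost $\ell_1$-orthogonal to $x$ for $p$, and a displaced copy $\sigma y$ of $y$ of almost the same $p$-norm. For a suitable $s>0$, the triangle inequality then makes $x+y+s(y-\sigma y)$ have $p$-norm at least about $2$, while its original norm will be about $1$. The space is built from a version in several variables of the $q$-variation norm of the long James space \cite{E}.

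Fix $\eta\in(0,1/2)$. Choose successively $s$, an integer $K$, $H$, an integer $N$ and $q>1$ so that
$$s=\frac{1-\eta}\eta,\qquad K\ge\frac6\eta,\qquad H=\frac{96(K+1)}{\eta^2},\qquad N\ge H^2,\qquad N^{1-1/q}\le2.$$
Let $\Lambda=\omega_1\times\dots\times\omega_N$, and let $\cY$ be the space of finitely supported maps $y:\Lambda\to c_{00}\subset\ell_1$. For $R\subset\Lambda$ put
$$y(R)=\sum_{\alpha\in R}y(\alpha),\qquad|y|(R)=\sum_{\alpha\in R}\|y(\alpha)\|_1.$$
For an interval $I\subset\omega_j$, let $y^{j,I}$ be the product of $y$ and the indicator of $\{\alpha:\alpha_j\in I\}$. A \emph{partition} of $\omega_j$ will mean a finite partition into intervals.

For $A\subset[N]$, an \emph{$A$-box} is a product $\prod_jI_j\subset\Lambda$ of intervals with $I_j=\omega_j$ for $j\notin A$. Define
$$v_A(y)=\sup\Big(\sum_r\|y(R_r)\|_1^q\Big)^{1/q},\qquad V(y)=\Ex\,v_A(y).$$
The supremum is over the finite families of disjoint $A$-boxes. Here and below, $\Ex$ refers to the random set $A=\{j_0,\dots,j_K\}$, where $j_0,\dots,j_K$ are independent and uniformly distributed in $[N]$. Note that $v_A(y)\le|y|(\Lambda)$, and that each $j$ belongs to $A$ with probability at most $(K+1)/N$.

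For $(j,t)\in\Gamma:=[N]\times\Lambda$ put
$$\psi_t(\alpha)=\Big(\frac{\#\{k:\alpha_k\ge t_k\}}N\Big)^K,\qquad\varphi_{j,t}(\alpha)=\psi_t(\alpha)\big(1-\eta\mathbf 1_{\{\alpha_j\ge t_j\}}\big),$$
$$T_{j,t}y=\sum_\alpha\varphi_{j,t}(\alpha)y(\alpha),\qquad G_j(y)=\sup_{t\in\Lambda}\|T_{j,t}y\|_1.$$
The function $\psi_t$ is the mean of the indicators of the boxes $\{\alpha:\alpha_{j_r}\ge t_{j_r},\ 1\le r\le K\}$. Hence $G_j(y)\le2\,\Ex(v_A(y)\mid j_0=j)$, and so
\begin{equation}\label{GV}
\sum_{j=1}^NG_j(y)\le2NV(y).
\end{equation}
Finally, for $y\in\cY$ and $\zeta\in c_{00}(\Gamma)$, let
\begin{align*}
\|y\|_0&=\inf\{|u|(\Lambda)+\|w(\Lambda)\|_1+HV(w):\ u,w\in\cY,\ y=u+w\},\\
\|y+\zeta\|&=\max\Big\{\|y\|_0,\ \sup_{(j,t)\in\Gamma}\big(|\zeta(j,t)|+\|T_{j,t}y\|_1\big)\Big\}.
\end{align*}
Our space $X$ is the Hausdorff completion of $\cY\oplus c_{00}(\Gamma)$ for this seminorm. We have $\|y\|\le|y|(\Lambda)$ on $\cY$, and $X$ is the topological direct sum of $c_0(\Gamma)$ and the closure $Y$ of $\cY$. Its density is $\omega_N$.

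We need two lemmas. The first measures the effect of displacing a vector. Let $F_j\subset\omega_j$ be finite and let $\sigma_j:F_j\to\omega_j$ be strictly increasing. Put $\sigma\alpha=(\sigma_j(\alpha_j))_j$. For $y$ supported in $\prod F_j$, define $\sigma y$ by $(\sigma y)(\sigma\alpha)=y(\alpha)$, and by zero elsewhere.

\begin{lemma}\label{copy}
Let $P_j$ be a partition of $\omega_j$ for each $j$. Assume that $\beta$ and $\sigma_j(\beta)$ lie in the same member of $P_j$ for all $j$ and all $\beta\in F_j$. Then
$$v_A(y-\sigma y)\le4\sum_{j\in A}\Big(\sum_{I\in P_j,\ \#I>1}v_A(y^{j,I})^q\Big)^{1/q}.$$
\end{lemma}

\begin{proof}
Increasing displacements preserve $v_A$. Indeed, in a family of disjoint $A$-boxes, replace each side $I_j$ $(j\in A)$ by the smallest interval containing $\sigma_j(I_j\cap F_j)$. The new boxes are disjoint, and $\sigma y$ has the same sums on them as $y$ had on the old ones. The same applies to $\sigma^{-1}$.

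We may therefore move one coordinate at a time. Suppose that only the $j$-th one moves. If $j\notin A$, then $v_A(y-\sigma y)=0$. If $j\in A$, write $y-\sigma y=\sum_{I\in P_j}d_I$, where $d_I=y^{j,I}-\sigma(y^{j,I})$. Then $v_A(d_I)\le2v_A(y^{j,I})$, and $d_I=0$ if $I$ is a singleton. Also, $d_I(R)=0$ whenever the $j$-th side of the box $R$ contains $I$ or misses $I$. So for each box at most two of the $d_I(R)$ are nonzero, and
$$v_A(y-\sigma y)^q\le2^{q-1}\sum_Iv_A(d_I)^q.\qedhere$$
\end{proof}

For $z=(u,w)\in\cY^2$, let $\supp_jz$ be the projection to $\omega_j$ of the union of the supports of $u$ and $w$. A \emph{gauge on $\omega_j$} is a family of seminorms $\nu(\cdot,I)$ on $\cY^2$, indexed by the intervals $I\subset\omega_j$, such that $\nu(z,I)=0$ when $I\cap\supp_jz=\emptyset$, and $\sum_r\nu(z,I_r)^q\le\nu(z,I)^q$ for disjoint intervals $I_r\subset I$. For a partition $P$ of $\omega_j$ we write
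$$\nu(z,P)=\Big(\sum_{I\in P,\ \#I>1}\nu(z,I)^q\Big)^{1/q}.$$
From now on we consider only the finitely many gauges
$$\nu_j(z,I)=|u^{j,I}|(\Lambda)\quad(j\in[N]),\qquad\nu_{A,j}(z,I)=v_A(w^{j,I})\quad(j\in A\subset[N]).$$
Given an ultrafilter $\cU$ on $\cY^2$ and $L\in\mathbb N$, let $\cU_L$ be the ultrafilter determined by
$$\lim_{z,\cU_L}\Phi(z)=\lim_{z_1,\cU}\cdots\lim_{z_L,\cU}\Phi\Big(\frac{z_1+\dots+z_L}L\Big)$$
for bounded functions $\Phi$. The second lemma is where the $N$ different cofinalities are used.

\begin{lemma}\label{cofinalities}
Let $\cU$ be an ultrafilter on $\cY^2$ such that $\bar\nu=\lim_{\cU}\nu(z,\omega_j)$ is finite for every $j$ and every gauge $\nu$ on $\omega_j$. There are numbers $m_i(\nu)\ge0$ with $\sum_{i=1}^Nm_i(\nu)\le2\bar\nu$ such that, for each $i\in[N]$ and $\tau>0$, some $L$ has the following property. Given sets $W_\xi\in\cU_L$ $(\xi<\omega_i)$, there are partitions $P_j$ of $\omega_j$, an unbounded set $\Xi\subset\omega_i$ and points $z^\xi\in W_\xi$ $(\xi\in\Xi)$ with
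$$\nu(z^\xi,P_j)\le m_i(\nu)+\tau$$
for all $\xi\in\Xi$, all $j$ and all gauges $\nu$ on $\omega_j$.
\end{lemma}

\begin{proof}
For a gauge $\nu$ on $\omega_j$, the function $\mu_\nu(I)=\lim_\cU\nu(z,I)^q$ is monotone and superadditive. For $0<\beta\le\omega_j$ let $a_\nu(\beta)=\inf_{\gamma<\beta}\mu_\nu([\gamma,\beta))$. Superadditivity gives $\sum_\beta a_\nu(\beta)\le\bar\nu^q$. We define
$$m_i(\nu)=\Big(\sum_{\cf\beta=\omega_i}a_\nu(\beta)\Big)^{1/q}.$$
By H\"older's inequality, $\sum_im_i(\nu)\le N^{1-1/q}\bar\nu\le2\bar\nu$.

Fix $i$ and $\tau$. Let $\delta=\tau/3$, and take $L$ with $L^{1/q-1}(\bar\nu+1)\le\delta$ for all $\nu$. For each $j$ we build a decreasing sequence of ordinals, starting from $\beta_0=\omega_j$. If $\beta_k>0$, choose $\beta_{k+1}<\beta_k$ so that
$$\mu_\nu([\beta_{k+1},\beta_k))<a_\nu(\beta_k)+2^{-k-1}\delta^q$$
for all gauges on $\omega_j$, taking the predecessor of $\beta_k$ when there is one. The sequence reaches $0$ in finitely many steps. It defines a partition $Q_j$ of $\omega_j$ into intervals $I=[\gamma_I^0,\beta_I)$ with $\sum_{I\in Q_j}(\mu_\nu(I)-a_\nu(\beta_I))<\delta^q$.

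Call $I$ \emph{critical} if $\cf\beta_I=\omega_i$, and \emph{free} if $\beta_I$ is a limit ordinal of any other cofinality. The remaining members of $Q_j$ are singletons. For any points $\gamma_I\in I$ we have $\mu_\nu([\gamma_I^0,\gamma_I))\le\mu_\nu(I)-a_\nu(\beta_I)$. Hence, with sums over members of $Q_j$,
\begin{equation}\label{masses}
\sum_{I\text{ critical}}\mu_\nu(I)<(m_i(\nu)+\delta)^q,\qquad\sum_{I\text{ free}}\mu_\nu([\gamma_I^0,\gamma_I))<\delta^q.
\end{equation}

Let $\Xi_0=\omega_i$. We proceed by induction on $l=1,\dots,L$. For each $\xi\in\Xi_{l-1}$ choose $z_l^\xi$ such that, for all gauges, $\nu(z_l^\xi,\omega_j)\le\bar\nu+1$ and
$$\sum_{I\text{ critical}}\nu(z_l^\xi,I)^q\le(m_i(\nu)+\delta)^q,\qquad\sum_{I\text{ free}}\nu(z_l^\xi,[\gamma_I^0,\gamma_I^{l-1}))^q\le\delta^q,$$
and such that
$$\lim_{z_{l+1},\cU}\cdots\lim_{z_L,\cU}\mathbf 1_{W_\xi}\Big(\frac{z_1^\xi+\dots+z_l^\xi+z_{l+1}+\dots+z_L}L\Big)=1.$$
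Each requirement defines a member of $\cU$. For the sums this is \eqref{masses}. For the last one it follows from the previous step, or from $W_\xi\in\cU_L$ if $l=1$.

Next choose an unbounded set $\Xi_l\subset\Xi_{l-1}$ and, for every $j$ and every free $I\in Q_j$, a point $\gamma_I^l\in(\gamma_I^{l-1},\beta_I)$ with
$$\supp_jz_l^\xi\cap[\gamma_I^l,\beta_I)=\emptyset\qquad(\xi\in\Xi_l).$$
This is done for one free interval after another. If $\cf\beta_I>\omega_i$, a union of $\omega_i$ finite subsets of $\beta_I$ is bounded in $\beta_I$. If $\cf\beta_I<\omega_i$, pick a bound for each $\xi$ in a fixed cofinal subset of $\beta_I$ of size $\cf\beta_I$. As $\omega_i$ is regular, the same bound is picked on an unbounded set.

Put $\Xi=\Xi_L$ and $z^\xi=\frac1L\sum_lz_l^\xi\in W_\xi$. Obtain $P_j$ from $Q_j$ by cutting each free $I$ at $\gamma_I^1,\dots,\gamma_I^L$. Fix $\xi\in\Xi$ and a gauge $\nu$ on $\omega_j$. The vector $(\nu(z_l^\xi,J))_J$, indexed by the members $J$ of $P_j$ which are not singletons, is the sum of three parts:
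\begin{itemize}
\item the part on the critical intervals, of $\ell_q$-norm at most $m_i(\nu)+\delta$;
\item the part on the pieces of the intervals $[\gamma_I^0,\gamma_I^{l-1})$, of norm at most $\delta$;
\item the part on the intervals $[\gamma_I^{l-1},\gamma_I^l)$, of norm at most $\bar\nu+1$.
\end{itemize}
The third parts have disjoint supports for different $l$. Averaging over $l$, we get
$$\nu(z^\xi,P_j)\le m_i(\nu)+2\delta+L^{1/q-1}(\bar\nu+1)\le m_i(\nu)+\tau.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonseparable}]
We show that $d(X)\ge2-2\eta$ and $\Delta(X)\ge(2-2\eta)/(1+4\eta)$. This suffices, since $\eta$ is arbitrary.

\emph{Step 1: $X$ has $(O_{1-\eta})$.} Take finitely many vectors $y_r+\zeta_r\in\cY\oplus c_{00}(\Gamma)$ and $\delta>0$. Choose $(j_r,t^r)\in\Gamma$ at which the supremum in the definition of $\|y_r+\zeta_r\|$ is attained up to $\delta$. Let $\alpha\in\Lambda$ dominate all $t^r$ coordinatewise, and let $n$ be a coordinate of $\ell_1$ at which all values of all $y_r$ vanish. Let $a\in\cY$ take the $n$-th unit vector as its value at $\alpha$, and vanish elsewhere. Then $\|a\|\le1$ and
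$$\|T_{j_r,t^r}(y_r+\lambda a)\|_1=\|T_{j_r,t^r}y_r\|_1+(1-\eta)|\lambda|.$$
If $y_r+\lambda a=u+w$, deleting the $n$-th coordinate from the values of $u$ and $w$ gives a decomposition of $y_r$. The deletion does not increase $V(w)$, and it decreases $|u|(\Lambda)+\|w(\Lambda)\|_1$ by at least $|\lambda|$. So $\|y_r+\lambda a\|_0\ge\|y_r\|_0+|\lambda|$. Thus \eqref{finite} holds with $c=1-\eta$, and $d(X)\ge2-2\eta$ by Theorem \ref{duality}.

\emph{Step 2: an ultrafilter.} Let $p$ be an octahedral norm on $X$ with $\|\cdot\|\le p\le D\|\cdot\|$. Let $\cC$ be the set of pairs $(u,w)\in\cY^2$ whose values have rational coordinates and which satisfy
$$|u|(\Lambda)\le1,\qquad V(w)\le1/H,\qquad\|u+w\|\le1.$$
The set $\cC$ is closed under averages, and the sums $u+w$ of its elements are dense in $B_Y$. Since $X/Y\cong c_0(\Gamma)$ does not contain $\ell_1$, Theorem \ref{duality} iii) shows that the octahedrality of $p$ is witnessed by vectors of $Y$. We normalize them for $\|\cdot\|$ and approximate them by such sums. This produces an ultrafilter $\cU$ containing $\cC$ and a number $\rho\ge1$ with
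\begin{equation}\label{type}
\lim_{(u,w),\cU}p(x+\lambda(u+w))=p(x)+|\lambda|\rho\qquad(x\in X,\ \lambda\in\R).
\end{equation}
Every $\cU_L$ contains $\cC$ and, by iteration, satisfies \eqref{type}. Moreover, for a seminorm bounded on $\cC$, the limit along $\cU_L$ is at most the limit along $\cU$.

\emph{Step 3: choice of a cofinality.} For each $j$, the function $\beta\mapsto\lim_\cU\nu_j(z,[0,\beta))$ is nondecreasing on $\omega_j$, and so it is eventually constant. Since $\nu_j(z,\cdot)$ is additive, there is $t^0\in\Lambda$ with
\begin{equation}\label{tzero}
\lim_\cU\nu_j(z,[t_j^0,\beta))=0\qquad(j\in[N],\ t_j^0\le\beta<\omega_j).
\end{equation}
Put
$$b_{i,t}(u)=\sum_{\alpha:\ \alpha_i<t_i}\psi_t(\alpha)\|u(\alpha)\|_1,\qquad g_j=\lim_\cU G_j(w).$$
As $(1-x)x^K\le1/K$ on $[0,1]$, we have $\sum_ib_{i,t}(u)\le N/K$ on $\cC$. By \eqref{GV}, $\sum_jg_j\le2N/H$. Take the numbers $m_i(\nu)$ of Lemma \ref{cofinalities}. The five nonnegative quantities
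$$\sum_jm_i(\nu_j),\quad\Ex\sum_{j\in A}m_i(\nu_{A,j}),\quad g_i,\quad\sum_jm_i(\nu_j)g_j,\quad\lim_\cU b_{i,t^0}(u)$$
have averages over $i\in[N]$ bounded, respectively, by
$$2,\qquad\frac{2(K+1)}{HN},\qquad\frac2H,\qquad\frac4H,\qquad\frac1K.$$
By Markov's inequality we can fix $i$ for which each of the five is strictly less than six times its bound.

For $\xi<\omega_i$, let $t^\xi$ be $t^0$ with its $i$-th coordinate replaced by $\max\{t_i^0,\xi\}$. Let $x_\xi\in S_X$ be the unit vector of $c_0(\Gamma)$ at $(i,t^\xi)$. Since $\psi_{t^\xi}\le\psi_{t^0}$, \eqref{tzero} gives $\lim_\cU b_{i,t^\xi}(u)<6/K\le\eta$. For $\tau>0$, let $W_\xi$ be the set of $(u,w)\in\cC$ such that, with $y=u+w$,
\begin{gather*}
p(x_\xi+(1+s)y)>p(x_\xi)+(1+s)\rho-\eta,\qquad s\,p(y)<s\rho+\eta,\\
b_{i,t^\xi}(u)<\eta,\qquad G_j(w)<g_j+\tau\quad(j\in[N]).
\end{gather*}
By Step 2, $W_\xi\in\cU_L$ for every $L$. Lemma \ref{cofinalities} provides partitions $P_j$, an unbounded set $\Xi\subset\omega_i$ and points $z^\xi\in W_\xi$. If $\tau$ was taken small enough, each $z=z^\xi=(u,w)$ satisfies, with $\chi_j=\nu_j(z,P_j)$,
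\begin{equation}\label{bounds}
\begin{gathered}
\sum_j\chi_j\le12,\qquad\Ex\sum_{j\in A}\nu_{A,j}(z,P_j)\le\frac{12(K+1)}{HN},\\
G_i(w)\le\frac{12}H\le\eta,\qquad\sum_j\chi_jG_j(w)\le\frac{24}H\le\eta^2.
\end{gathered}
\end{equation}

\emph{Step 4: two copies of one vector.} Enumerate each set $\supp_jz^\xi$ increasingly. Record the sizes of these sets, the member of $P_j$ containing each of their points, and the values of $z^\xi$ in these enumerations. There are only countably many possible records, so one of them occurs on an unbounded subset of $\Xi$. In that subset choose $\xi_1<\xi_2<\cdots$ with $\supp_iz^{\xi_k}\subset[0,\xi_{k+1})$. Every sequence of ordinals has a nondecreasing subsequence. So we may assume that, for all $j$ and $r$, the $r$-th point of $\supp_jz^{\xi_k}$ is nondecreasing in $k$.

Write $z=(u,w)=z^{\xi_2}$, $y=u+w$, $x=x_{\xi_2}$, $t^*=t^{\xi_2}$ and $F_j=\supp_jz$. Then $z^{\xi_1}=(\sigma u,\sigma w)$, where $\sigma$ is as in Lemma \ref{copy} and
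\begin{equation}\label{down}
\sigma_j(\beta)\le\beta\quad(j\in[N],\ \beta\in F_j),\qquad\sigma_i(\beta)<t_i^*\quad(\beta\in F_i).
\end{equation}
Let $\tilde y=y+s(y-\sigma y)$. From $z\in W_{\xi_2}$ and $z^{\xi_1}\in W_{\xi_1}$ we get
\begin{equation}\label{lower}
p(x+\tilde y)\ge p(x+(1+s)y)-s\,p(\sigma y)\ge p(x)+\rho-2\eta\ge2-2\eta.
\end{equation}

\emph{Step 5: the original norm of $x+\tilde y$.} By Lemma \ref{copy} and \eqref{bounds},
$$V(u-\sigma u)\le4\,\Ex\sum_{j\in A}\chi_j\le\frac{48(K+1)}N,\qquad V(w-\sigma w)\le\frac{48(K+1)}{HN}.$$
Since $(y-\sigma y)(\Lambda)=0$, these estimates, \eqref{GV} and the choice of $H$ and $N$ give
\begin{equation}\label{small}
\|\tilde y\|_0\le1+sHV(y-\sigma y)\le1+\eta,\qquad s\,G_j(w-\sigma w)\le\eta\quad(j\in[N]).
\end{equation}

Now fix any $(j,t)\in\Gamma$. For $k\in[N]$ let
$$C_k=\{\alpha\in F_1\times\dots\times F_N:\ \sigma_k(\alpha_k)<t_k\le\alpha_k\}.$$
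If $\alpha\in C_k$, then $\alpha_k$ lies in the member of $P_k$ containing $t_k$, and that member is not a singleton. Hence $|u|(C_k)\le\chi_k$. Put $h(\alpha)=1-\eta\mathbf 1_{\{\alpha_j\ge t_j\}}$. For $\alpha\in\prod F_k$ we have
\begin{align*}
(1+s)\varphi_{j,t}(\alpha)-s\varphi_{j,t}(\sigma\alpha)={}&\psi_t(\alpha)\big[(1+s)h(\alpha)-s\,h(\sigma\alpha)\big]\\
&+s\,h(\sigma\alpha)\big[\psi_t(\alpha)-\psi_t(\sigma\alpha)\big].
\end{align*}
By \eqref{down}, the first bracket equals $h(\alpha)$ outside $C_j$. On $C_j$ it equals $(1+s)(1-\eta)-s=0$. The second bracket lies between $0$ and $\frac KN\sum_k\mathbf 1_{C_k}(\alpha)$. Let $u^\circ=u\mathbf 1_{\Lambda\setminus C_j}$. Multiplying by $u(\alpha)$, summing, and using \eqref{bounds} and \eqref{small}, we obtain
\begin{equation}\label{cut}
\|T_{j,t}\tilde y-T_{j,t}(u^\circ+w)\|_1\le\frac{sK}N\sum_k\chi_k+s\,G_j(w-\sigma w)\le2\eta.
\end{equation}

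The number $\|T_{j,t}(u^\circ+w)\|_1$ is at most $|u|(\Lambda)+G_j(w)\le1+G_j(w)$. It is also at most $\|y\|+|u|(C_j)\le1+\chi_j$. By \eqref{bounds}, $\min\{\chi_j,G_j(w)\}\le\eta$. Thus
$$\|T_{j,t}\tilde y\|_1\le1+3\eta\qquad((j,t)\in\Gamma).$$
In the particular case $(j,t)=(i,t^*)$, \eqref{down} shows that $u^\circ$ is supported in $\{\alpha_i<t_i^*\}$. So \eqref{cut} yields
$$\|T_{i,t^*}\tilde y\|_1\le b_{i,t^*}(u)+G_i(w)+2\eta\le4\eta.$$
Since $x$ is the unit vector at $(i,t^*)$, the last two inequalities and \eqref{small} give $\|x+\tilde y\|\le1+4\eta$. Comparing with \eqref{lower}, we conclude that $D\ge(2-2\eta)/(1+4\eta)$.
\end{proof}

\begin{remark}\label{two}
These examples are extremal, because $\Delta(X)\le2$ whenever $X$ contains $\ell_1$. To see this, take a normalized sequence satisfying \eqref{james} and index it as $e_{n,\epsilon}$, with $n\in\mathbb N$ and $\epsilon\in\{-1,1\}^{n^3}$. Put
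$$a_{n,k}=2^{-n^3}\sum_\epsilon\epsilon_ke_{n,\epsilon}\in B_X\qquad(1\le k\le n^3).$$
For $f\in S_{X^*}$, Bessel's inequality gives $\sum_kf(a_{n,k})^2\le1$. So the set $A_n(f)=\{a_{n,k}:|f(a_{n,k})|\le1/n\}$ omits fewer than $n^2$ of these $n^3$ vectors. Let $M_f$ consist of the $g\in\theta^{-1}B_{X^*}$ with $|g|\le1$ on $\bigcup_nA_n(f)$ and $g=0$ on the other $a_{n,k}$. Functionals with $g(e_{n,\epsilon})=\pm\epsilon_{k_n}$, the sign depending on $n$, show that Lemma \ref{minimal} applies to $M_f$ and the sets $A_n(f)$, with $r=1$. Let $\pi_f$ be the resulting seminorm and let $p=\sup_f(|f|+\pi_f)$. Then $\|\cdot\|\le p\le(1+\theta^{-1})\|\cdot\|$ and $p(a_{n,k})\le1+1/n$. Given finitely many vectors, choose for each one an $f$ almost attaining this supremum. For large $n$ the corresponding sets $A_n(f)$ have a common point $a$, and $y=a/(1+1/n)$ verifies \eqref{finite} for $p$ with $c=1$.
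\end{remark}

Theorems \ref{duality}, \ref{separable} and \ref{nonseparable} and Remark \ref{two} combine into the following statement.

\begin{corollary}\label{final}
Let $0\le d\le2$, and consider the Banach spaces $X$ containing $\ell_1$ for which all convex combinations of $w^*$-slices of $B_{X^*}$ have diameter at least $d$.
\begin{enumerate}
\item[i)] The maximum of $\Delta(X)$ over the separable ones is $2-d/2$.
\item[ii)] The supremum of $\Delta(X)$ over all of them is $2$ if $d<2$, and $1$ if $d=2$.
\end{enumerate}
\end{corollary}

In Theorem \ref{nonseparable} the integer $N$ tends to infinity as $\eps\to0$. We do not know whether there are such examples of density $\omega_1$.

\end{document}
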